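\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Malliavin differentiability\\ of Lipschitz BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mastrolia, Possama\"i and R\'eveillac on the
Malliavin differentiability of Lipschitz BSDEs with random generators. The equation is
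never differentiated. Its stability estimate, applied once in $L^2$ and once in $L^p$
with $p<2$, bounds the Cameron--Martin difference quotients of the solution, and
Mehler's formula turns this bound into membership of $\D^{1,2}$. Two of the original
hypotheses are not needed: the differentiability of the generator in $(y,z)$ and the
joint continuity of its derivatives.
\end{abstract}

\noindent\textit{Key words:} BSDEs; Malliavin calculus; difference quotients;
Ornstein--Uhlenbeck semigroup.

\medskip
\noindent\textit{AMS subject classification:} Primary: 60H10; Secondary: 60H07.

\section{Introduction}

Backward stochastic differential equations (BSDEs) are a basic tool in stochastic
control, in mathematical finance and in the probabilistic study of semilinear PDEs
\cite{PP90,PP92,EPQ}. Given a $d$-dimensional Brownian motion $W$, an $\R^n$-valued
terminal condition $\xi$ and a random generator $f$, one looks for adapted processes
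$(Y,Z)$, with values in $\R^n\times\R^{n\times d}$, such that
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad t\in[0,T].
\end{equation}
Both the numerical analysis of \eqref{bsde} and the study of the laws of $Y$ and $Z$
lead to the following question.
\begin{center}
When does the solution inherit the Malliavin differentiability of the data?
\end{center}

Pardoux and Peng \cite{PP92} answered it for Markovian equations. El Karoui, Peng and
Quenez \cite{EPQ} treated random generators by differentiating the Picard iterates,
which requires the Malliavin derivative $Df$ to be Lipschitz in $(y,z)$; see also
\cite{GS}. Mastrolia, Possama\"i and R\'eveillac replaced this requirement by a
condition along the solution. Their main theorem \cite[Theorem 5.1]{MPR} states that
$Y_t\in(\D^{1,2})^n$ and $Z\in L^2([t,T];(\D^{1,2})^{n\times d})$ for every $t$, under
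the following hypotheses. Here $H$ is the Cameron--Martin space and $D_h$ is the
Malliavin derivative in the direction $h\in H$.
\begin{itemize}
\item[$(L)$] $f$ is $C^1$ in $(y,z)$, with uniformly bounded partial derivatives.
\item[$(D)$] $\xi\in(\D^{1,2})^n$. For each $(y,z)$, the process $f(\cdot,y,z)$ belongs
to $L^2([0,T];(\D^{1,2})^n)$ and is progressively measurable, as is its Malliavin
derivative. Moreover $\E\int_0^T\!\int_0^T|(D_\theta f)(s,Y_s,Z_s)|^2\,d\theta\,ds<\infty$.
\item[$(H_1)$] For some $p\in(1,2)$ and all $h\in H$, as $\eps\to0$,
\[
\E\Big[\Big(\int_0^T\Big|\frac{f(s,\omega+\eps h,Y_s,Z_s)-f(s,\omega,Y_s,Z_s)}{\eps}
-(D_hf)(s,Y_s,Z_s)\Big|\,ds\Big)^p\Big]\longrightarrow0 .
\]
\item[$(H_2)$] The partial derivatives $f_y,f_z$, evaluated at $\omega+\eps_kh$ with
$\eps_k\to0$ and along processes converging to $(Y,Z)$, converge in probability, for
the norm of $L^2([0,T])$, to their values at $(\omega,Y,Z)$.
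\end{itemize}

The proof in \cite{MPR} linearises the equation and uses $(H_2)$ to compute the limit
of the difference quotients of $(Y,Z)$ in each direction. It then assembles these
limits into a random linear form on $H$, and concludes with a characterization of
$\D^{1,p}$ derived from the work of Sugita \cite{Sugita}. The same scheme is followed
in \cite{Mastrolia} for stochastic Lipschitz generators.

\medskip
The purpose of this note is to reach the same conclusion without computing any limit.
It is natural to expect that a bound on the difference quotients should be enough, as
it is for Sobolev spaces on $\R^m$. The obstacle is that the difference quotients of an
element of $\D^{1,2}$ need not be square integrable \cite{IMPR}, while a bound in
$L^p$ with $p<2$ is too weak. We therefore ask only that they be \emph{close in $L^1$
to a family which is bounded in $L^2$}. This property characterizes $\D^{1,2}$
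(Theorem \ref{th:crit}). It also passes from the data of a Lipschitz BSDE to its
solution, because the solution map is Lipschitz both in $L^2$ and in $L^p$. The outcome
is Theorem \ref{th:main}, in which $(L)$ is weakened to a Lipschitz condition and
$(H_2)$ is absent.

Several ingredients are borrowed. The use of Cameron--Martin shifts for this problem,
and the statements of Lemmas \ref{lem:shift} and \ref{lem:diff}, come from \cite{MPR}.
Smoothing by the Ornstein--Uhlenbeck semigroup is a classical way of identifying
Gaussian Sobolev spaces, see \cite[Chapter 5]{Bogachev}. The idea of deducing Malliavin
regularity from a stability estimate, without forming the derivative, is that of the
coupling method of S.~Geiss and Ylinen \cite{GY}, developed further in \cite{GZ,Zhou}.
These works compare the data along two correlated Brownian motions, so their
hypotheses are of a different kind from $(H_1)$.

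\medskip
Section \ref{sec:prelim} fixes the notation and lists the classical results we use.
Section \ref{sec:wiener} contains two lemmas on shifts, Section \ref{sec:crit} the
criterion, and Section \ref{sec:bsde} the main theorem. Section \ref{sec:disc}, which
is not needed for the main theorem, recovers the linear equation for the derivatives
and compares the two proofs. We do not treat the quadratic extension given in
\cite[Section 7]{MPR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $\Omega:=C_0([0,T];\R^d)$, with the Wiener measure $\P$, the canonical process $W$
and its augmented filtration $(\Fc_t)$. The space $H$ consists of the paths
$h=\int_0^\cdot\dot h_s\,ds$ with $\|h\|_H^2:=\int_0^T|\dot h_s|^2ds<\infty$, and
$W(h):=\int_0^T\dot h_s\cdot dW_s$. The letter $K$ denotes a real separable Hilbert
space, and $\|\cdot\|_q$ is the norm of $L^q(K):=L^q(\Omega;K)$. For a process $\beta$
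we write
\[
[\beta]_q:=\Big\|\int_0^T|\beta_s|\,ds\Big\|_q .
\]

Let $\mathcal S(K)$ be the linear span of the variables
$F=\varphi(W(h_1),\dots,W(h_m))\,k$, where $\varphi\in C_b^\infty(\R^m)$ and $k\in K$.
For such $F$, and for $1\le i\le d$, set
$D^i_\theta F:=\sum_j\partial_j\varphi(W(h_1),\dots,W(h_m))\,\dot h_j^i(\theta)\,k$.
The space $\D^{1,2}(K)$ is the closure of $\mathcal S(K)$ for the norm
\[
\|F\|_{1,2}^2:=\|F\|_2^2+\|DF\|_2^2,\qquad
\|DF\|_2^2:=\sum_{i=1}^d\int_0^T\|D^i_\theta F\|_2^2\,d\theta ,
\]
and $D_hF:=\sum_i\int_0^TD^i_\theta F\,\dot h^i_\theta\,d\theta$. Expanding in an
orthonormal basis gives the usual identification
\begin{equation}\label{ident}
\D^{1,2}\big(L^2([0,T];\R^m)\big)=L^2\big([0,T];(\D^{1,2})^m\big).
\end{equation}

For $q>1$, let $\B^q$ be the space of pairs $(U,V)$, with $U$ continuous, adapted and
$\R^n$-valued, and $V$ predictable and $\R^{n\times d}$-valued, such that
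\[
\|(U,V)\|_{\B^q}:=\Big\|\sup_{t\le T}|U_t|\Big\|_q
+\Big\|\Big(\int_0^T|V_s|^2ds\Big)^{1/2}\Big\|_q<\infty .
\]
We often write $x=(y,z)$. A \emph{$\Lambda$-Lipschitz generator} is an $\R^n$-valued
map $g(s,\omega,x)$ which is progressively measurable for fixed $x$ and satisfies
$|g(s,\omega,x)-g(s,\omega,x')|\le\Lambda(|y-y'|+|z-z'|)$. Equation \eqref{bsde} with
data $(\eta,g)$ in place of $(\xi,f)$ is called BSDE$(\eta,g)$.

\subsection{Classical results}

Besides the inequalities of Doob and Burkholder--Davis--Gundy and Lebesgue's
differentiation theorem for Hilbert-valued functions, we use three facts.

\begin{itemize}
\item[(C1)] \emph{Cameron--Martin formula} \cite{Bogachev,Janson}. Let
$\tau_h(\omega):=\omega+h$. For $h\in H$ and any random variable $F\ge0$,
$\E[F\circ\tau_h]=\E[F\exp(W(h)-\frac12\|h\|_H^2)]$.

\item[(C2)] \emph{Mehler's formula and chaos expansion}
\cite[Proposition 1.2.2 and Section 1.4]{Nualart}, applied coordinatewise in $K$. For
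$r>0$, the operator
\[
P_rF(\omega):=\int_\Omega F\big(e^{-r}\omega+\sqrt{1-e^{-2r}}\,\omega'\big)\,\P(d\omega')
\]
is a contraction of $L^q(K)$ for every $q\ge1$. If $F\in L^2(K)$ has chaos components
$J_mF$, then $P_rF=\sum_me^{-mr}J_mF$. Moreover $F\in\D^{1,2}(K)$ if and only if
$\sum_mm\|J_mF\|_2^2<\infty$, and this sum then equals $\|DF\|_2^2$.

\item[(C3)] \emph{Well-posedness} \cite{PP90}. If $\eta\in L^2(\R^n)$ and $g$ is a
Lipschitz generator with $\E\int_0^T|g(s,0)|^2ds<\infty$, then BSDE$(\eta,g)$ has a
unique solution in $\B^2$.
\end{itemize}
By (C2) and monotone convergence, for every $F\in L^2(K)$,
\begin{equation}\label{ou}
P_rF\in\D^{1,2}(K)\ \text{ for all }r>0,\qquad\text{and}\qquad
\sup_{r>0}\|DP_rF\|_2<\infty\ \Longrightarrow\ F\in\D^{1,2}(K).
\end{equation}

We also need the standard a priori estimate, see \cite{EPQ,BDHPS}. A proof is included
in the Appendix.

\begin{Lemma}\label{lem:apriori}
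Let $q>1$ and $\Lambda\ge0$. There is a constant $C_q$, depending only on
$q,\Lambda,T,n,d$, with the following property. If $(U,V)\in\B^q$ satisfies
\[
U_t=\eta+\int_t^T\gamma_s\,ds-\int_t^TV_s\,dW_s,\qquad
|\gamma_s|\le|\beta_s|+\Lambda(|U_s|+|V_s|),
\]
then $\|(U,V)\|_{\B^q}\le C_q(\|\eta\|_q+[\beta]_q)$.
\end{Lemma}

\section{Shifts on the Wiener space}\label{sec:wiener}

Fix $h\in H$. By (C1), composition with $\tau_h$ preserves almost sure equality and
convergence in probability. Since $W_t\circ\tau_h=W_t+h_t$, it also preserves
adaptedness, progressive measurability and predictability. Finally, (C1) and
H\"older's inequality give
\begin{equation}\label{cm}
\|F\circ\tau_h\|_p\le\exp\Big(\frac{\|h\|_H^2}{4-2p}\Big)\|F\|_2,\qquad 1\le p<2 .
\end{equation}
In particular the shift maps $\B^2$ into $\B^p$ for $1<p<2$.

\begin{Lemma}\label{lem:shift}
If $Z$ is predictable and $\E\int_0^T|Z_s|^2ds<\infty$, then for every $t$, almost
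surely,
\[
\Big(\int_t^TZ_s\,dW_s\Big)\circ\tau_h
=\int_t^T(Z_s\circ\tau_h)\,dW_s+\int_t^T(Z_s\circ\tau_h)\,\dot h_s\,ds .
\]
\end{Lemma}

\begin{proof}
For simple processes this follows from $W\circ\tau_h=W+h$. In general, choose simple
processes $Z^k$ such that $\int_0^T|Z^k_s-Z_s|^2ds\to0$ in probability. Then
$\int_t^TZ^k\,dW\to\int_t^TZ\,dW$ in probability. Both convergences survive composition
with $\tau_h$. The first lets us pass to the limit on the right-hand side, and the
second on the left-hand side.
\end{proof}

For $\eps\in(0,1]$, we denote the difference quotient in the direction $h$ by
\[
\Delta_\eps F:=\eps^{-1}(F\circ\tau_{\eps h}-F).
\]

\begin{Lemma}\label{lem:diff}
If $F\in\D^{1,2}(K)$ and $1\le p<2$, then $\Delta_\eps F\to D_hF$ in $L^p(K)$ as
$\eps\to0$.
\end{Lemma}

\begin{proof}
Let first $F\in\mathcal S(K)$. Since
$W(g)\circ\tau_{uh}=W(g)+u\langle g,h\rangle_H$ for $g\in H$, we have
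$\Delta_\eps F=\int_0^1(D_hF)\circ\tau_{u\eps h}\,du$. This converges boundedly to
$D_hF$, and \eqref{cm} yields
\[
\|\Delta_\eps F\|_p\le c\,\|F\|_{1,2},
\]
where $c$ depends only on $h$ and $p$. For fixed $\eps$, the map
$\Delta_\eps:L^2(K)\to L^p(K)$ is continuous by \eqref{cm}, so the last bound extends
to $\D^{1,2}(K)$. The operators $\Delta_\eps-D_h:\D^{1,2}(K)\to L^p(K)$ are thus
uniformly bounded and tend to $0$ on a dense subspace. Hence they tend to $0$
everywhere.
\end{proof}

\section{A criterion for Malliavin differentiability}\label{sec:crit}

Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. For $0\le a<b\le T$ and
$1\le i\le d$, the \emph{elementary direction} $h=h(a,b,i)$ is defined by
$\dot h=\mathbf 1_{[a,b]}\,e_i$. For this direction,
$D_hF=\int_a^bD^i_\theta F\,d\theta$.

\begin{Theorem}\label{th:crit}
Let $F\in L^2(K)$ and let $\rho\in L^2([0,T])$ be nonnegative. The following are
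equivalent.
\begin{itemize}
\item[(i)] $F\in\D^{1,2}(K)$, and $\|D^i_\theta F\|_2\le\rho(\theta)$ for every $i$ and
almost every $\theta$.
\item[(ii)] For every elementary direction $h(a,b,i)$ there is a family
$(G_\eps)_{0<\eps\le1}$ in $L^2(K)$ such that
\[
\|G_\eps\|_2\le\int_a^b\rho(\theta)\,d\theta
\qquad\text{and}\qquad\lim_{\eps\to0}\|\Delta_\eps F-G_\eps\|_1=0 .
\]
\end{itemize}
\end{Theorem}

\begin{proof}
If (i) holds, take $G_\eps:=D_hF$ and apply Lemma \ref{lem:diff}. Assume now (ii).

Suppose first that $F$ is already known to lie in $\D^{1,2}(K)$. Then
$G_\eps\to D_hF$ in $L^1(K)$ by Lemma \ref{lem:diff}, and Fatou's lemma gives
\[
\Big\|\int_a^bD^i_\theta F\,d\theta\Big\|_2\le\int_a^b\rho(\theta)\,d\theta .
\]
Divide by $b-a$ and let $b\downarrow a$. Lebesgue's differentiation theorem in $L^2(K)$
gives the bound in (i).

For general $F$, the definition of $P_r$ shows that
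$(P_rF)\circ\tau_{\eps h}=P_r(F\circ\tau_{e^{-r}\eps h})$, whence
\[
\Delta_\eps P_rF=e^{-r}P_r\big(\Delta_{e^{-r}\eps}F\big).
\]
As $P_r$ contracts both $L^1(K)$ and $L^2(K)$, the variable $P_rF$ satisfies (ii) with
the same $\rho$ and with the family $e^{-r}P_rG_{e^{-r}\eps}$. It lies in
$\D^{1,2}(K)$, so the first case gives
$\|DP_rF\|_2^2\le d\int_0^T\rho(\theta)^2d\theta$ for all $r>0$. By \eqref{ou},
$F\in\D^{1,2}(K)$, and the first case now applies to $F$.
\end{proof}

\section{Malliavin differentiability of BSDEs}\label{sec:bsde}

We work under two assumptions. By (C3), the first one provides a unique solution
$\Theta=(Y,Z)\in\B^2$ of \eqref{bsde}.
\begin{itemize}
\item[$(L')$] $f$ is an $L$-Lipschitz generator, $\E\int_0^T|f(s,0)|^2ds<\infty$, and
$\xi\in\D^{1,2}(\R^n)$.
\item[$(H_1')$] There are $p\in(1,2)$ and
$\Phi=(\Phi^1,\dots,\Phi^d)\in L^2([0,T]^2\times\Omega;\R^{n\times d})$ such that, for
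every elementary direction $h=h(a,b,i)$, as $\eps\downarrow0$,
\[
\E\Big[\Big(\int_0^T\Big|
\frac{f(s,\omega+\eps h,\Theta_s(\omega))-f(s,\omega,\Theta_s(\omega))}{\eps}
-\int_a^b\Phi^i_{\theta,s}\,d\theta\Big|\,ds\Big)^p\Big]\longrightarrow0 .
\]
\end{itemize}

\begin{Theorem}\label{th:main}
Assume $(L')$ and $(H_1')$. Then $Y_t\in(\D^{1,2})^n$ for every $t\in[0,T]$, and
$Z\in L^2([0,T];(\D^{1,2})^{n\times d})$. Moreover, there is a constant
$C=C(L,T,n,d)$ such that, for every $t$ and almost every $\theta$,
\begin{equation}\label{bound}
\E\Big[|D_\theta Y_t|^2+\int_0^T|D_\theta Z_s|^2ds\Big]
\le C\,\E\Big[|D_\theta\xi|^2+\int_0^T|\Phi_{\theta,s}|^2ds+|Z_\theta|^2\Big].
\end{equation}
\end{Theorem}

\begin{proof}
Fix an elementary direction $h=h(a,b,i)$ and $\eps\in(0,1]$. Compose \eqref{bsde} with
$\tau_{\eps h}$. By Lemma \ref{lem:shift} and \eqref{cm}, the pair
$\Theta\circ\tau_{\eps h}$ belongs to $\B^p$ and solves
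BSDE$(\xi\circ\tau_{\eps h},f^\eps)$, where
\[
f^\eps(s,\omega,y,z):=f(s,\omega+\eps h,y,z)-\eps z\dot h_s
\]
is an $(L+1)$-Lipschitz generator. Subtracting \eqref{bsde} and dividing by $\eps$, we
find that $\Delta_\eps\Theta$ solves BSDE$(\Delta_\eps\xi,\,g^\eps+\alpha^\eps)$, with
\[
g^\eps(s,x):=\frac{f^\eps(s,\Theta_s+\eps x)-f^\eps(s,\Theta_s)}{\eps},\qquad
\alpha^\eps_s:=\frac{f^\eps(s,\Theta_s)-f(s,\Theta_s)}{\eps}.
\]
The generator $g^\eps$ is $(L+1)$-Lipschitz and $g^\eps(s,0)=0$. Assumption $(H_1')$
says that $[\alpha^\eps-\alpha]_p\to0$, where
\[
\alpha_s:=\int_a^b\Phi^i_{\theta,s}\,d\theta-Z_s\dot h_s .
\]
The process $\alpha$ is square integrable. Being a limit in measure of progressively
measurable processes, it has a progressively measurable version.

We keep $g^\eps$ and replace only the other data by their limits: let
$X^\eps=(U^\eps,V^\eps)\in\B^2$ be the solution of BSDE$(D_h\xi,\,g^\eps+\alpha)$ given
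by (C3). We apply Lemma \ref{lem:apriori} twice, with $\Lambda=L+1$. Applied to
$X^\eps$ with $q=2$, and followed by Minkowski's inequality, it gives
\begin{equation}\label{e1}
\|X^\eps\|_{\B^2}\le C_2\big(\|D_h\xi\|_2+[\alpha]_2\big)\le\int_a^b\rho(\theta)\,d\theta,
\end{equation}
where
\[
\rho(\theta):=C_2\big(\|D_\theta\xi\|_2+[\Phi_{\theta,\cdot}]_2+\|Z_\theta\|_2\big)
\]
belongs to $L^2([0,T])$ and does not depend on $h$. Applied to
$\Delta_\eps\Theta-X^\eps$ with $q=p$, it gives
\begin{equation}\label{e2}
\|\Delta_\eps\Theta-X^\eps\|_{\B^p}
\le C_p\big(\|\Delta_\eps\xi-D_h\xi\|_p+[\alpha^\eps-\alpha]_p\big)
\underset{\eps\to0}{\longrightarrow}0,
\end{equation}
where we used Lemma \ref{lem:diff} for $\xi$.

Fix $t$ and set $K:=\R^n\times L^2([0,T];\R^{n\times d})$. By \eqref{e1} and
\eqref{e2}, the variable $F:=(Y_t,Z)\in L^2(K)$ satisfies condition (ii) of Theorem
\ref{th:crit} with $G_\eps:=(U^\eps_t,V^\eps)$. Hence $F\in\D^{1,2}(K)$ and
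$\|D^i_\theta F\|_2\le\rho(\theta)$ almost everywhere. In view of \eqref{ident}, this
proves the theorem.
\end{proof}

\begin{Corollary}[{\cite[Theorem 5.1]{MPR}}, without $(H_2)$]
Under $(L)$, $(D)$ and $(H_1)$, we have $Y_t\in(\D^{1,2})^n$ and
$Z\in L^2([t,T];(\D^{1,2})^{n\times d})$ for every $t\in[0,T]$.
\end{Corollary}

\begin{proof}
$(L)$ and $(D)$ imply $(L')$, while $(D)$ and $(H_1)$ imply $(H_1')$ with
$\Phi_{\theta,s}:=(D_\theta f)(s,Y_s,Z_s)$.
\end{proof}

\begin{Remark}
As noted in \cite[Section 3.1]{Mastrolia}, the expression $(Df)(s,Y_s,Z_s)$ depends on
a choice of versions of the derivatives $Df(s,y,z)$. The corollary holds for any choice
for which $(D)$ and $(H_1)$ are satisfied. Assumption $(H_1')$ involves no such choice.
\end{Remark}

\section{Complements and discussion}\label{sec:disc}

\subsection{The equation for the derivatives}

The proof in \cite{MPR} also yields a linear BSDE for $(DY,DZ)$. We show that this
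equation holds without $(H_2)$ as well. In this subsection we assume $(L')$, $(H_1')$
and that $f$ is $C^1$ in $x=(y,z)$. Its differential in $x$, which is bounded, is
denoted by $\partial f$.

\begin{Lemma}\label{lem:H2}
Let $h\in H$ and $\eps_k\to0$, and let $X^k\to X$ in measure on $[0,T]\times\Omega$.
Then $\partial f(s,\omega+\eps_kh,X^k_s)\to\partial f(s,\omega,X_s)$ in
$L^2(ds\otimes d\P)$. In particular, $(H_2)$ holds automatically.
\end{Lemma}

\begin{proof}
For $G\in L^2(\R)$ we have $G\circ\tau_{\eps_kh}\to G$ in $L^1$. This is clear on
$\mathcal S(\R)$, and extends by density thanks to \eqref{cm}.

View $\Psi_s(\omega):=\partial f(s,\omega,\cdot)$ as a random element of the separable
space of continuous functions of $x$, equipped with a bounded metric $\delta$ for
locally uniform convergence. Let $(\psi_j)$ be dense in this space, and fix $s$. By the
first paragraph, every subsequence has a further subsequence along which, almost
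surely, $\delta(\Psi_s\circ\tau_{\eps_kh},\psi_j)\to\delta(\Psi_s,\psi_j)$ for all $j$.
Along it,
\[
\limsup_k\delta(\Psi_s\circ\tau_{\eps_kh},\Psi_s)\le2\inf_j\delta(\Psi_s,\psi_j)=0 .
\]
Thus $\Psi\circ\tau_{\eps_kh}\to\Psi$ in measure on $[0,T]\times\Omega$. The lemma
follows, since $(\psi,x)\mapsto\psi(x)$ is continuous and $\partial f$ is bounded.
\end{proof}

\begin{Proposition}
Fix $t\in(0,T]$ and $i$. For almost every $\theta<t$ we have $D^i_\theta Y_t=U_t$ and
$D^i_\theta Z=V$ on $[t,T]$, where $(U,V)$ is the square integrable solution of
\[
U_u=D^i_\theta\xi+\int_u^T\big(\Phi^i_{\theta,s}+\partial f(s,\Theta_s)(U_s,V_s)\big)\,ds
-\int_u^TV_s\,dW_s,\qquad u\in[t,T].
\]
\end{Proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{th:main}, with $b\le t$. Let
$X=(U^h,V^h)\in\B^2$ solve the linear BSDE with terminal condition $D_h\xi$ and
generator $\partial f(s,\Theta_s)x+\alpha_s$. By Lemma \ref{lem:H2} and dominated
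convergence,
\[
g^\eps(s,X_s)=\int_0^1\partial f(s,\omega+\eps h,\Theta_s+\lambda\eps X_s)X_s\,d\lambda
-\eps V^h_s\dot h_s\longrightarrow\partial f(s,\Theta_s)X_s
\]
in $L^2(ds\otimes d\P)$. Lemma \ref{lem:apriori} then gives $X^\eps\to X$ in $\B^2$.
By \eqref{e2} and Lemma \ref{lem:diff}, it follows that $D_h(Y_t,Z)=(U^h_t,V^h)$.

On $(t,T]$ we have $\alpha_s=\int_a^b\Phi^i_{\theta,s}\,d\theta$. Therefore
\[
\int_a^bD^i_\theta\big(Y_t,Z|_{[t,T]}\big)\,d\theta
=\mathcal L\Big(\int_a^bD^i_\theta\xi\,d\theta,\ \int_a^b\Phi^i_{\theta,\cdot}\,d\theta\Big),
\]
where $\mathcal L$ maps a terminal condition and a source term to the pair $(U_t,V)$
given by the linear BSDE on $[t,T]$. The operator $\mathcal L$ is linear and bounded on
the Hilbert space of square integrable data with progressively measurable source term.
It remains to divide by $b-a$ and let $b\downarrow a$.
\end{proof}

\subsection{Comparison of the proofs}

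Both proofs start from the shifted equation and use the $L^p$ a priori estimate. In
\cite{MPR}, the difference quotient is compared with the solution of the linearised
equation, and one has to prove that the coefficients converge. Here it is compared with
$X^\eps$, which has the same nonlinearity $g^\eps$, so nothing has to be known about
the behaviour of $g^\eps$ as $\eps\to0$.

Theorem \ref{th:crit} does not ask for a candidate derivative. This removes the
construction of the derivative as a series over a basis of $H$, the stochastic Fubini
argument which identifies that series, and the appeal to Sugita's theorems. The
criterion is also Hilbert-valued and lands directly in $\D^{1,2}$. Hence there is no
detour through $\D^{1,p}$, and $Z$ is treated together with $Y_t$ instead of being
recovered from $\int_t^TZ_s\,dW_s$.

Finally, in \cite{MPR} the derivative $\dot h$ is taken to vanish after time $t$, which
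removes the drift term of Lemma \ref{lem:shift}. This loses nothing for $Y_t$, but the
restriction of $Z$ to $[t,T]$ also depends on the increments of $W$ after $t$. We
therefore keep the drift, and this is the reason for using elementary directions. The
quantities $[Z\dot h]_2^2$ need not be summable over an orthonormal basis of $H$,
whereas $[Z\dot h]_2\le\int_a^b\|Z_\theta\|_2\,d\theta$ for $h=h(a,b,i)$. Intervals
play a similar part in the decoupling estimates of \cite{GY}.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
We may assume that $[\beta]_q<\infty$. For $0\le u<v\le T$ with $v-u\le1$, set
\[
N:=\Big\|\sup_{u\le t\le v}|U_t|\Big\|_q+\Big\|\Big(\int_u^v|V_s|^2ds\Big)^{1/2}\Big\|_q<\infty,
\qquad A:=|U_v|+\int_u^v|\gamma_s|\,ds .
\]
We have $|U_t|\le\E[A\,|\,\Fc_t]$ on $[u,v]$, and $|\int_u^vV_s\,dW_s|\le A+|U_u|$. The
inequalities of Doob and Burkholder--Davis--Gundy thus give a constant $c=c(q,n,d)$
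such that
\[
N\le c\,\|A\|_q\le c\,\big(\|U_v\|_q+[\beta]_q+\Lambda\sqrt{v-u}\;N\big).
\]
If $c\Lambda\sqrt{v-u}\le1/2$, then $N\le2c\,(\|U_v\|_q+[\beta]_q)$. Cut $[0,T]$ into
finitely many such intervals and iterate backwards from $U_T=\eta$.
\end{proof}

\end{document}
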